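\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\C{{\mathbb C}}
\def\p{{\mathbb P}}
\def\hh{{\mathcal H}}
\def\oo{{\mathcal O}}
\def\zz{{\mathcal Z}}
\def\ee{{\mathcal E}}
\def\hv{{h^{\vee}}}
\def\Gr{{\mathrm{Gr}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Harmonic Two-Spheres in Compact Lie Groups]{The Dimension of the Space of Harmonic Two-Spheres in a Compact Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the space of harmonic maps of fixed energy from the two-sphere to $U(n)$ and to $Sp(n)$, for every $n$ and every energy, and we identify the components of maximal dimension. We do the same for the spin groups, $E_6$ and $E_7$ when the energy is large. For all these groups, the dimension grows with slope equal to the dual Coxeter number. For $G_2$, $F_4$ and $E_8$ we show that it grows more slowly.
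\end{abstract}

\maketitle

The harmonic maps from the two-sphere to a compact Lie group were described by Uhlenbeck \cite{U} for the unitary groups, and by Burstall and Guest \cite{BG} in general. They are given by explicit formulas involving rational functions (\cite{BG}, \cite{Gu}, \cite{FSW}), but the formulas do not tell us how many maps there are of a given energy. For round spheres this question is answered by the Bolton--Woodward conjecture, proved by Fern\'andez \cite{F}: the linearly full harmonic spheres of area $4\pi d$ in $S^{2m}$ form a variety of dimension $2d+m^2$. The target $\C\p^2$ is treated in \cite{Cr}. We know of no corresponding formula for a simple Lie group other than $SU(2)$. Index and nullity are studied in \cite{IN}, but the nullity only bounds the dimension from above, since Jacobi fields need not be integrable (\cite{LW}).

Let $K$ be a compact, simply connected, simple Lie group, with complexification $G$, complex Lie algebra $\g$ and dual Coxeter number $\hv$. We normalize the invariant form $(\;,\;)$ so that long roots have squared length $2$, and we give $K$ the metric $-(\;,\;)$. The energy $\frac12\int|d\phi|^2$ of a nonconstant harmonic map $\phi:S^2\to K$ is then $8\pi d$ for an integer $d\geq 1$. The maps of energy $8\pi d$ with $\phi(\infty)=1$ form a complex quasi-projective variety $\hh_d$. The space of all maps of this energy is $K\times \hh_d$. Dimensions will be complex unless stated otherwise.

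The $(1,0)$ derivative of $\phi$ at $\infty$ is a nilpotent element of $\g$. We write $\hh_d(\oo)$ for the locus where it lies in the nilpotent orbit $\oo$. If $H$ is the neutral element of an $\mathfrak{sl}_2$-triple attached to $\oo$, we set
$$\iota(\oo)=\frac{(H,H)}{2},\qquad \delta(\oo)=\sum_{\beta(H)>0}\left(1-\frac{(\beta(H)-2)^2}{2}\right),$$
the sum being taken over roots $\beta$. The first number is the Dynkin index of $\oo$. Our first result holds for every $K$.

\begin{proposition}\label{bound}
The locus $\hh_d(\oo)$ is empty unless $\iota(\oo)\leq d$, and
$$\dim \hh_d(\oo)\leq \hv d+\delta(\oo).$$
Equality holds when $d=\iota(\oo)$.
\end{proposition}

The simplest harmonic spheres come from holomorphic maps to a compact Hermitian symmetric space of $K$. We call them {\it one-unitons}. For $U(n)$ they are the maps $Q(\pi-\pi^{\perp})$, where $Q$ is constant and $\pi$ is the orthogonal projection onto a holomorphic subbundle of $S^2\times\C^n$. For the unitary and symplectic groups, proposition \ref{bound} leads to a complete answer.

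\begin{theorem}\label{classical} Let $d\geq 1$.
\begin{itemize}
\item[(i)] For $K=SU(n)$ and $k=\min(d,\lfloor n/2\rfloor)$, we have $$\dim\hh_d=nd+k(n-k).$$ Hence the harmonic maps $S^2\to U(n)$ of energy $8\pi d$ form a space of real dimension $n^2+2nd+2k(n-k)$.
\item[(ii)] For $K=Sp(n)$ and $k=\min(d,n)$, we have $$\dim\hh_d=(n+1)d+\frac{k(2n-k+1)}{2}.$$
\end{itemize}
The irreducible components of maximal dimension consist of one-unitons. There are two of them if $K=SU(n)$ with $n$ odd and $2d>n$, and there is exactly one in all other cases.
\end{theorem}

To prove these statements, we regard a harmonic sphere as a framed instanton fixed by a unipotent subgroup of $SL_2$. This is a version of the twistor description of Ward \cite{W} and Anand (\cite{A1}, \cite{A2}), in which the unipotent subgroup appears as time translation. Our main point is that the harmonic spheres with a given derivative at $\infty$ are isotropic for the symplectic form on the instanton space. We prove this by reducing the monad equations to those of Kraft and Procesi \cite{KrP}. The relation between invariant instantons and nilpotent orbits goes back to Kronheimer \cite{Kr}.

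For the other groups we use a different argument, which counts the poles and residues of rational curves in affine Schubert varieties.

\begin{proposition}\label{gap}
There are constants $c>0$ and $C$, depending only on $K$, such that the maps in $\hh_d$ which are not one-unitons form a subset of dimension at most $(\hv-c)d+C$.
\end{proposition}

\begin{theorem}\label{large}
(i) Assume that $K$ has nontrivial center, and let $m$ be the largest dimension of a compact Hermitian symmetric space $G/P$. For $d$ large, $\dim\hh_d=\hv d+m$, and the components of this dimension consist of one-unitons. For the groups not covered by theorem \ref{classical}, we obtain:
$$\begin{array}{l|l|l}
K&\dim\hh_d&\text{components of this dimension}\\ \hline
Spin(2n+1),\ n\geq 3&(2n-1)(d+1)&1\\
Spin(2n),\ n\geq 4&(2n-2)d+n(n-1)/2&2\quad(3\text{ if }n=4)\\
E_6&12d+16&2\\
E_7&18d+27&1
\end{array}$$

(ii) For $G_2$, $F_4$ and $E_8$, we have $(\hv-1)d<\dim\hh_d\leq(\hv-c)d+C$ for all $d\geq 1$.
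\end{theorem}

We do not determine the exact dimension in case (ii), and we do not make the threshold for $d$ in (i) explicit.

Section 1 recalls the results we quote and proves proposition \ref{bound}. Theorem \ref{classical} is proved in section 2. Section 3 contains the proof of proposition \ref{gap}, and theorem \ref{large} is deduced in section 4.

\section{The upper bound for the dimension.}

\subsection{Preliminaries.} Let $\Gr=G_{ad}((\lambda))/G_{ad}[[\lambda]]$ be the affine Grassmannian of the adjoint group, with base point $o$. Its neutral component is $G((\lambda))/G[[\lambda]]$. We measure degrees by the ample generator $\mathcal L$ of the Picard group of each component. A morphism $\Psi:\p^1\to\Gr$ is {\it horizontal} if its local lifts $g(z,\lambda)$ satisfy
$$g^{-1}\partial_zg\in\lambda^{-1}\g[[\lambda]].$$
Translation by $G_{ad}((\lambda))$ preserves both horizontality and degree. For a dominant coweight $\xi$, we write $X_\xi^{\circ}=G[[\lambda]]\lambda^{\xi}\subset \Gr$, and we write $X_\xi$ for its closure. We call $\xi$ {\it canonical} if every simple root takes the value $0$ or $1$ on it.

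We will use the following results.

\begin{enumerate}
\item[(a)] (\cite{U}, \cite{S}, \cite{V}; see also \cite{BG}, section 1.) The extended solution identifies $\hh_d$ with the set of horizontal morphisms $\Psi:\p^1\to \Gr$ of degree $d$ with $\Psi(\infty)=o$. In the coordinate $w=1/z$, the derivative of $\Psi$ at $w=0$ is $\lambda^{-1}x$, where $x=-\frac12\partial_w\phi(\infty)$.

\item[(b)] (\cite{BG}, theorem 4.5.) Every horizontal morphism has a translate which lies in $X_\xi$ and meets $X_\xi^\circ$, for some canonical $\xi$. In particular, all the curves in (a) lie in one projective subvariety of $\Gr$. This gives $\hh_d$ its structure of reduced variety.

\item[(c)] (\cite{At}, \cite{D}, \cite{BFG}, \cite{Nak}.) Let $M$ be the moduli space of $G$-bundles of instanton number $d$ on $\p^2=\C^2\cup\ell_\infty$, framed along $\ell_\infty$. It is smooth of dimension $2\hv d$, and its tangent space at $\ee$ is $V=H^1(\p^2,\ad\ee(-\ell_\infty))$. The framed bundle $\ad\ee$ is the cohomology of a monad built on this same space $V$. In coordinates $(\lambda,z)$ on $\C^2$, the monad reads
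$$V\xrightarrow{\;(B_1-\lambda,\;B_2-z,\;j)^t\;}V\oplus V\oplus\g\xrightarrow{\;(z-B_2,\;B_1-\lambda,\;i)\;}V,$$
where
\begin{equation}\label{adhm}[B_1,B_2]+ij=0.\end{equation}
It is natural for the action of $SL_2$ on $\C^2$ and for the action of $G$ on the framing.

\item[(d)] The form $\Omega=\tr(dB_1\wedge dB_2+di\wedge dj)$ induces an $SL_2\times G$-invariant form $\omega$ on $M$. It is nondegenerate, because the framed $K$-instantons form a hyperk\"ahler submanifold of the framed unitary instantons, and the monad description respects the hyperk\"ahler structures (\cite{Ma}). Up to sign, the Hamiltonian of $y\in\g$ is $\tr(ji\circ\ad y)$.

\item[(e)] (\cite{CG}, theorem 3.3.7 and proposition 1.3.30.) Consider the intersection of a nilpotent orbit with the nilradical of a Borel subalgebra. The Kirillov--Kostant form vanishes on every smooth subvariety of this intersection.
\end{enumerate}

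\subsection{Harmonic spheres as instantons.} A curve $\Psi\in\hh_d$ is the same as a $G$-bundle on $\p^1_z\times\p^1_\lambda$ with a trivialization away from $\lambda=0$. The trivialization extends along $z=\infty$, since $\Psi(\infty)=o$. Following Atiyah \cite{At}, we blow up $(\infty,\infty)$ and contract the two lines through this point, obtaining a point $\ee\in M$.

The bundle $\ee$ is trivialized away from the line $\lambda=0$. On each line $\lambda=\text{constant}\neq0$, this is the unique trivialization which agrees with the framing at infinity. Thus $\ee$ determines $\Psi$, and we have an injective $G$-equivariant morphism $\hh_d\to M$.

For all but finitely many $z$, there is a unique $\psi(z)\in G[\lambda^{-1}]$, equal to $1$ at $\lambda=\infty$, with $\Psi(z)=\psi(z)\,o$.

\begin{lemma}\label{shear}
The point $\ee\in M$ is fixed by the shears $(\lambda,z)\mapsto(\lambda,z+t\lambda)$. With a suitable sign, the generator $A$ of their action on $V=T_{\ee}M$ is nilpotent and satisfies
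\begin{equation}\label{fixed}[A,B_2]=B_1,\qquad[A,B_1]=0,\qquad Ai=0,\qquad jA=0.\end{equation}
Moreover $ji=-\ad x$, and
\begin{equation}\label{two}
\Ad\left(\psi(z')^{-1}\psi(z)\right)=1+(z-z')\,j(z'-B_2)^{-1}(\lambda-B_1)^{-1}(z-B_2)^{-1}i.
\end{equation}
\end{lemma}

{\bf Proof.} The trivialization lifts the shears to $\ee$ away from the line $\lambda=0$. If $g$ is a local lift of $\Psi$, then in a faithful representation
$$g(z,\lambda)^{-1}g(z+t\lambda,\lambda)=\sum_{k\geq 0}\frac{t^k}{k!}\,g^{-1}(\lambda\partial_z)^kg .$$
By horizontality and induction on $k$, no term has a pole at $\lambda=0$. Hence the lifted action extends over the affine part of this line. It extends over the remaining point by Hartogs' theorem, and it preserves the framing. The induced action of the additive group on $V$ is unipotent, and \eqref{fixed} expresses the naturality of the monad.

Put $R=(\lambda-B_1)^{-1}$ and $S_z=(z-B_2)^{-1}$. Along general lines $\lambda=\text{constant}$ and $z=\text{constant}$, the trivializations of $\ad\ee$ which agree with the framing are, respectively,
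$$\sigma(y)=(0,Riy,y)\quad\text{and}\quad \tau(y)=(-S_ziy,0,y),\qquad y\in\g.$$
By the definition of $\psi$ we have $\tau=\sigma\circ\Ad\psi(z)$. Subtracting from $\tau(y)$ the image of $RS_ziy\in V$, we find
$$\Ad\psi(z)=1-jRS_zi.$$
The coefficient of $z^{-1}\lambda^{-1}$ gives $ji=-\ad x$. Finally, \eqref{adhm} implies $R\,ij\,R=B_2R-RB_2$, and therefore
$$(1+jS_{z'}Ri)(1-jRS_zi)=1+(z-z')\,jS_{z'}RS_zi.$$
Setting $z=z'$ identifies the first factor with $\Ad\psi(z')^{-1}$, and \eqref{two} follows.

\subsection{The invariant part of the monad.} The next lemma concerns only the equations \eqref{adhm} and \eqref{fixed}. We let $v_k$ be the number of Jordan blocks of size $k$ of the nilpotent operator $A$.

\begin{lemma}\label{isotropic}
(i) Every solution of \eqref{adhm} and \eqref{fixed} satisfies $\rk\,(ji)^k\leq v_k$ for all $k\geq1$.

(ii) The form $\Omega$ vanishes on every holomorphic family of solutions along which $A$ and $ji$ are constant.
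\end{lemma}

{\bf Proof.} Complete $A$ to an $\mathfrak{sl}_2$-triple, and write $V=\bigoplus_{k\geq1}V_k\otimes \mathrm{Sym}^{k-1}\C^2$, so that $\dim V_k=v_k$. Set $V_0=\g$. The group $SL_2$ acts diagonally on
$$\mathbb M=\left(\End V\otimes\C^2\right)\oplus\Hom(\g,V)\oplus\Hom(V,\g),$$
preserving $\Omega$, the equation \eqref{adhm} and the product $\mu=ji$. The equations \eqref{fixed} say that $(B_1,B_2,i,j)$ is killed by the raising operator. It is therefore the sum of an invariant vector and of vectors of positive weight.

The invariant part is a limit of the given solution under the diagonal torus. Hence it also satisfies \eqref{adhm}, and it has the same $\mu$. Vectors of positive weight are $\Omega$-orthogonal to vectors of nonnegative weight, so passing to the invariant part does not change $\Omega$ on a family. Thus it suffices to consider invariant solutions.

By the Clebsch--Gordan rule, a point of $\mathbb M^{SL_2}$ is a collection of maps
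$$a_k:V_k\to V_{k+1},\qquad b_k:V_{k+1}\to V_k,\qquad k\geq0,$$
with $a_0=i$ and $b_0=j$. The restriction of $\Omega$ to $\mathbb M^{SL_2}$ is nondegenerate and invariant under $\prod_{k\geq 0} GL(V_k)$. After rescaling the $a_k$ with $k\geq1$, it is therefore $\sum_k\tr(da_k\wedge db_k)$. The left hand side of \eqref{adhm} is the moment map of $GL(V)$. Restricting it to the subgroups $GL(V_k)$, we obtain
\begin{equation}\label{kp}\mu=b_0a_0,\qquad a_{k-1}b_{k-1}=b_ka_k\quad\text{for }k\geq1.\end{equation}
Induction on $k$ now gives
\begin{equation}\label{chain}
a_{k-1}\cdots a_0\,\mu=b_k\,a_k\cdots a_0,\qquad \mu^k=b_0\cdots b_{k-1}a_{k-1}\cdots a_0 .
\end{equation}
The second identity factors $\mu^k$ through $V_k$, which proves (i).

For (ii), recall that $\prod_{k\geq0}GL(V_k)$ has finitely many orbits on the sequences $(a_k)$. Locally on a dense open subset of the family, we can therefore write $a_k=g_{k+1}a_k^0g_k^{-1}$, with $a^0_k$ constant and $g_k$ holomorphic. Put $\gamma_k=dg_k\,g_k^{-1}$. By \eqref{kp},
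$$\sum_k\tr(b_k\,da_k)=\sum_k\left(\tr(a_kb_k\gamma_{k+1})-\tr(b_ka_k\gamma_k)\right)=-\tr(\mu\gamma_0).$$
Since $\mu$ is constant, differentiating gives $\Omega=\tr(\mu\,\gamma_0\wedge\gamma_0)$. Up to sign, this is the pullback of the Kirillov--Kostant form by the map $g_0^{-1}\mu g_0$, which takes values in a nilpotent orbit of $\mathfrak{gl}(V_0)$. By the first identity in \eqref{chain}, all values of this map strictly lower the constant flag formed by the kernels of $a^0_k\cdots a^0_0$. The pullback vanishes by (e).

\subsection{The dimension count.} We now prove proposition \ref{bound}. For $x\in\oo$, let $r_k=\rk\,(\ad x)^k$, so that $r_1=\dim\oo$. Then
\begin{equation}\label{ranks}
\sum_{k\geq 1} kr_k=2\hv\iota(\oo),\qquad\frac12\sum_{k\geq 1}(2-k)r_k=\delta(\oo).
\end{equation}
Indeed, consider an irreducible $\mathfrak{sl}_2$-summand of $\g$ of dimension $m$. It contributes $m(m^2-1)/6$ to the first sum, which is half the trace of $(\ad H)^2$ on it, and the Killing form is $2\hv(\;,\;)$. It contributes $f(m)=m(m-1)(5-m)/12$ to the second sum, and we have $f(0)=f(1)=0$ and $f(t+1)-f(t-1)=1-(t-2)^2/2$.

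Lemmas \ref{shear} and \ref{isotropic} give $r_k\leq v_k$ at every point of $\hh_d$. Since $\sum kv_k=2\hv d$, we obtain $\iota(\oo)\leq d$.

Let $Z\subset\hh_d(\oo)$ be the locus where the $v_k$ take prescribed values. The map $x:Z\to\oo$ is $G$-equivariant. Hence the image in $M$ of one of its fibers contains a smooth subvariety $Y$ of dimension $\dim Z-r_1$. Locally on $Y$, we can trivialize the spaces $V$ holomorphically so that $A$ is constant. By lemma \ref{isotropic}(ii), $Y$ is isotropic.

Fix $\ee\in Y$. Both $T_\ee Y$ and the tangent space $\g\cdot\ee$ to the $G$-orbit lie in $\ker A$. Since $A\in\mathfrak{sp}(V)$, the radical of $\omega$ on $\ker A$ is $\ker A\cap\mathrm{im}\,A$. It has dimension $\sum_{k\geq2}v_k$, and the quotient is symplectic of dimension $v_1$. By (d), the form $\omega$ has rank $r_1$ on $\g\cdot\ee$, and $T_\ee Y$ is orthogonal to $\g\cdot\ee$ because $ji$ is constant on $Y$. Thus the image of $T_\ee Y$ in the quotient is isotropic and orthogonal to a symplectic subspace of dimension $r_1$. It follows that
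$$\dim Y\leq\sum_{k\geq2}v_k+\frac{v_1-r_1}{2}.$$
Adding $r_1$, and using \eqref{ranks} and $v_k\geq r_k$, we arrive at
\begin{equation}\label{main}
\dim Z\leq\hv d+\frac{r_1}{2}-\frac12\sum_{k\geq3}(k-2)v_k\leq\hv d+\delta(\oo).
\end{equation}

Finally, assume $d=\iota(\oo)$. The curve $\Psi(z)=\exp(x/\lambda z)\,o$ is horizontal. It is the image of a curve of degree one under a homomorphism $SL_2\to G$ of Dynkin index $d$, so it has degree $d$. Its orbit under $G[[\lambda]]$ lies in $\hh_d(\oo)$. An element $y=\sum\lambda^ky_k$ of $\g[[\lambda]]$ fixes $\Psi$ exactly when $\exp(-\ad x/\lambda z)\,y\in\g[[\lambda]]$ for all $z\neq 0$, that is, when $(\ad x)^{k+1}y_k=0$ for all $k$. The orbit therefore has dimension $\sum_{k\geq1} r_k$, which equals $\hv d+\delta(\oo)$ by \eqref{ranks}. Proposition \ref{bound} is proved.

\begin{remark}
By \eqref{ranks}, $\iota$ is strictly increasing for the closure order on orbits. Hence $\hh_d(\oo)$ is open in $\hh_d$ when $\iota(\oo)=d$, and each orbit of index $d$ gives its own irreducible component, of dimension $\hv d+\delta(\oo)$. For $SU(3)$ and $d=4$, the regular orbit gives a component of dimension $13$, while $\dim\hh_4=14$.
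\end{remark}

\section{The unitary and symplectic groups.}

We first describe the families of one-unitons for an arbitrary $K$. We then maximize $\delta$ in types $A$ and $C$, and examine the case of equality.

\subsection{The one-unitons.} Let $\varpi$ be a nonzero minuscule coweight. Then $X_\varpi=X_\varpi^\circ$ is a Hermitian symmetric space $G/P$ with anticanonical class $\hv\mathcal L$, and every curve in it is horizontal. We let $\zz_\varpi\subset\hh_d$ be the set of curves which lie in a translate of $X_\varpi$. The one-unitons are the points of the sets $\zz_\varpi$.

The translates of $X_\varpi$ through $o$ are the varieties $g\lambda^{-\varpi}X_\varpi$, with $g$ running over the flag variety opposite to $X_\varpi$. In each of them, the based curves of degree $d$ form an irreducible variety of dimension $\hv d$ (\cite{KP}). The pairs consisting of a translate and a based curve in it thus form an irreducible variety of dimension $\hv d+\dim X_\varpi$, which is proper over $\hh_d$. Its image $\zz_\varpi$ is closed and irreducible, and
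\begin{equation}\label{one}\dim\zz_\varpi\leq\hv d+\dim X_\varpi .\end{equation}

For the rest of this section, $G$ is $SL_n$ or $Sp_{2n}$, and $N$ denotes the dimension of its standard representation. We view $\Psi(z)$ as a lattice $\Lambda_z\subset\C((\lambda))^N$, self-dual in the symplectic case. For $SL_n$, the curve lies in a translate of the Grassmannian of $m$-planes if there is a lattice $L$ with
\begin{equation}\label{sandwich}\lambda L\subset\Lambda_z\subset L\quad\text{for all }z\end{equation}
and $\dim\Lambda_z/\lambda L=m$. We write $\zz_m$ for this family. For $Sp_{2n}$, the only $X_\varpi$ is the Lagrangian Grassmannian, and the condition is \eqref{sandwich} with $L^\vee=\lambda L$.

If the bundle $\mathcal S$ with fibers $\Lambda_z/\lambda L$ has no sections, then $\lambda L=\bigcap_z\Lambda_z$ is recovered from the curve. This is an open condition on the pairs above, so \eqref{one} is an equality as soon as one pair satisfies it. For $SL_n$ such a pair exists when $d\geq m$, because an ample bundle on $\p^1$ of rank $m<n$ is generated by $n$ sections. For $Sp_{2n}$ it exists when $d\geq n$: take a curve in $(\p^1)^n\subset X_\varpi$ whose degrees are all positive.

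\subsection{The largest value of $\delta$.} For integers $t\geq1$ we have
$$1-\frac{(t-2)^2}{2}\leq\frac{1-\cos(\pi t/2)}{2},$$
with equality exactly for $t\leq3$. Put $g=\exp(\pi\sqrt{-1}H/2)$. Summing over the roots gives
\begin{equation}\label{trace}\delta(\oo)\leq\frac14\left(\dim\g-\tr\Ad g\right).\end{equation}
The largest value of a root on $H$ is twice the largest eigenvalue of $H$ on $\C^N$. Hence equality holds in \eqref{trace} exactly when $x^2=0$ on $\C^N$.

Among the positive eigenvalues of $H$ on $\C^N$, suppose that $a$ are odd and $b$ are congruent to $2$ modulo $4$, and put $q=a+2b$. If $\hh_d(\oo)$ is not empty, then
$$a\leq q\leq a+4b\leq\tfrac12\tr H^2=\iota(\oo)\leq d.$$
The spectrum of $H$ is symmetric, so $\tr g=N-2q$ and $\tr g^2=N-4a$. Let $k$ be as in theorem \ref{classical}. For $SL_n$ we have $\tr\Ad g=(\tr g)^2-1$, and \eqref{trace} becomes
$$\delta(\oo)\leq q(n-q)\leq k(n-k).$$
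For $Sp_{2n}$ we have $\tr\Ad g=\frac12\left((\tr g)^2+\tr g^2\right)$ and $a\leq n$, so that
$$\delta(\oo)\leq\frac{q(2n-q)+a}{2}\leq\frac{k(2n-k+1)}{2}.$$
Since $\hv$ equals $n$ and $n+1$ respectively, proposition \ref{bound} gives the upper bounds in theorem \ref{classical}.

These bounds are attained. If $k=d$, we apply the last statement of proposition \ref{bound} to the orbit of square zero elements of rank $d$. If $k<d$, we use the equality in \eqref{one} for the Grassmannian of $k$-planes, or for the Lagrangian Grassmannian. The formula for $U(n)$ follows, since a harmonic sphere in $U(n)$ has constant determinant.

\subsection{The components of maximal dimension.} Consider a general point of a component of maximal dimension. Both \eqref{main} and \eqref{trace} must be equalities there. Thus $x^2=0$, and $v_l=r_l=0$ for all $l\geq3$. In other words, $A^2=0$. From \eqref{adhm} and \eqref{fixed} we compute
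$$[A^2,B_2]=2AB_1,\qquad[AB_1,B_2]=B_1^2-Aij=B_1^2,$$
so that $B_1^2=0$. By \eqref{two}, $\Ad(\psi(z')^{-1}\psi(z))$ has at most a double pole at $\lambda=0$.

Let $m_1\geq\ldots\geq m_N$ be the exponents of the elementary divisors of $\psi(z')^{-1}\psi(z)$. Their sum is zero, and we have just shown that $m_1-m_N\leq2$. Hence $m_N\geq-1$, which means that $\lambda\Lambda_z\subset\Lambda_{z'}$. This holds for general $z,z'$, and therefore for all of them. The lattice $L=\sum_z\Lambda_z$ then satisfies \eqref{sandwich}.

In the symplectic case we also have $\lambda L\subset\bigcap_z\Lambda_z=L^\vee$, so $L$ is integral for $\lambda$ times the symplectic form. We enlarge $L$ to a lattice which is self-dual for this rescaled form. The enlarged lattice satisfies $\lambda L=L^\vee\subset\Lambda_z\subset L$. In both cases, we conclude that the component is one of the $\zz_\varpi$. For $Sp(n)$ there is only one of these.

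For $SU(n)$, the inequality \eqref{one} leaves only the $\zz_m$ with $k\leq m\leq n-k$.
\begin{itemize}
\item If $2d\leq n$, then $m\geq d$. The bundle $\mathcal S$ has rank $m$ and degree $-d$, so it has at least $m-d$ trivial summands. Adding $m-d$ of them to $\lambda L$ shows that $\zz_m\subset\zz_d$.
\item If $2d>n$, then $m$ is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. In both cases $m\leq d$, so $\zz_m$ has maximal dimension. Its general member determines $m$ as the dimension of $\Lambda_\infty/\bigcap_z\Lambda_z$, so the two families differ when $n$ is odd.
\end{itemize}
Theorem \ref{classical} is proved.

\section{Horizontal curves in Schubert varieties.}

We now prove proposition \ref{gap}, for an arbitrary $K$ of rank $\ell$. We move a curve so that it is transverse to the Schubert divisors, as in \cite{KP}, and describe it by its poles and residues, as in \cite{FKMM}. Two estimates result, according to the types of the poles. The letter $C$ denotes positive constants which depend only on $K$. In the simply laced case, all roots are considered long.

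\subsection{The Schubert divisors.} Fix a canonical $\xi\neq0$, and write $X=X_\xi$ and $X^\circ=X^\circ_\xi$. Let $\g=\bigoplus\g_m$ be the grading defined by $\xi$. We call a simple root $\alpha$ {\it marked} if $\alpha(\xi)=1$. Let $B$ be the positive Borel subgroup, $U$ its unipotent radical, and $e_\beta$ the root vectors. If $\eta$ is a Weyl conjugate of $\xi$, the tangent space of $X^\circ$ at $\lambda^\eta$ has the basis
$$\lambda^me_\beta,\qquad0\leq m<\beta(\eta).$$
The horizontal subspace is spanned by the vectors with $m=\beta(\eta)-1$.

Evaluation at $\lambda=0$ makes $X^\circ$ an affine space bundle $p:X^\circ\to G/P$, where $P$ has Lie algebra $\g_{\leq0}$. For a marked $\alpha$, let $R_\alpha\subset X^\circ$ be the closure of the curve $t\mapsto\exp(te_\alpha)\lambda^\xi$. Its degree is $(\alpha^\vee,\alpha^\vee)/2$, which is $1$ when $\alpha$ is long. These curves are dual to the pullbacks of the Schubert divisors of $G/P$, which form a basis of $\mathrm{Pic}\,X^\circ$. The anticanonical degree of $R_\alpha$ is
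$$\sum_{\beta>0}\beta(\xi)\beta(\alpha^\vee)=\hv(\xi,\alpha^\vee)=\hv\deg R_\alpha .$$
Hence $X^\circ$ has anticanonical class $\hv\mathcal L$.

The variety $X$ is normal, and its transversal slices have symplectic singularities (\cite{KWWY}, theorem 2.7). The stratum $X^\circ_{\xi'}$ has codimension $2\langle\rho,\xi-\xi'\rangle$ in $X$. Since $\xi$ is canonical, $\xi-\alpha^\vee$ is not dominant for any simple root $\alpha$, so $X\setminus X^\circ$ has codimension at least $4$. Symplectic singularities of codimension at least $4$ are terminal (\cite{Nam}). Therefore $X$ is terminal.

Choose a $G[[\lambda]]$-equivariant projective resolution $Y\to X$ which is an isomorphism over $X^\circ$, such that $p$ extends to $Y$ and $Y\setminus X^\circ$ is a divisor $E=\sum E_l$. Then
\begin{equation}\label{canonical}-K_Y=\hv\mathcal L-\sum_la_lE_l,\qquad a_l\geq1.\end{equation}
For a marked $\alpha$, let $D_\alpha\subset Y$ be the preimage of the closure of $Bs_\alpha P/P$. We set
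$$\mathcal U=X^\circ\cap p^{-1}(BP/P),\qquad D^\circ_\alpha=X^\circ\cap p^{-1}(Bs_\alpha P/P).$$
These are the Iwahori orbits of $\lambda^\eta$ for $\eta=\xi$ and $\eta=s_\alpha\xi$. In both cases $\beta(\eta)\leq1$ for all negative roots $\beta$. Thus the orbit is swept out from $\lambda^\eta$ by the product of the root subgroups of
\begin{equation}\label{sweep}\lambda^me_\beta,\qquad\beta>0,\quad0\leq m<\beta(\eta).\end{equation}
In particular, $\mathcal U$ and $D_\alpha^\circ$ are orbits of $U[[\lambda]]$.

We call a horizontal curve $f:\p^1\to Y$ {\it transverse} if $f(\infty)\in\mathcal U$, and if $f$ meets each $D_\alpha$ transversally and only at points of $D^\circ_\alpha$. By Kleiman's theorem, a horizontal curve meeting $X^\circ$ becomes transverse after a reparametrization and a general translation by $G$.

The translations $\gamma$ with $o\in\gamma X$ restrict to a finite dimensional family of embeddings of $X$. Indeed, $\gamma o$ stays in a fixed Schubert variety, and the stabilizer of $o$ acts on $X$ through an algebraic group. By (b), it therefore suffices to prove the estimate of proposition \ref{gap} for transverse curves, for each of the finitely many canonical $\xi$.

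Let $\mathcal T$ be the variety of transverse horizontal curves of degree $d$ with prescribed intersection numbers $d_\alpha=D_\alpha\cdot f$ and $E_l\cdot f$. Let $\mathcal T'\subset\mathcal T$ consist of the curves whose image in $\Gr$ lies in no translate of a minuscule $X_\varpi$. Put
$$s=E\cdot f+\sum_{\alpha\text{ short}}d_\alpha .$$
The class $\mathcal L-\sum(\deg R_\alpha)D_\alpha$ is supported on $E$, so that
\begin{equation}\label{degree}\Big|\,d-\sum_{\alpha\text{ long}}d_\alpha\Big|\leq Cs.\end{equation}

\subsection{The boundary and the short roots.} Our first estimate is useful when $s$ is comparable to $d$.

\begin{lemma}\label{short} We have $\dim\mathcal T\leq\hv d-s/\ell+\dim X$.\end{lemma}

{\bf Proof.} Let $f\in\mathcal T$. The vector fields coming from $\g[[\lambda]]$ generate $f^*TY$ at the general point of $\p^1$. Hence $H^1(f^*TY)=0$, and \eqref{canonical} gives
$$h^0(f^*TY)\leq\hv d-E\cdot f+\dim X.$$
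It remains to show that the tangent space of $\mathcal T$ has codimension at least $d_\alpha$ in $H^0(f^*TY)$, for every short marked root $\alpha$.

Let $\mathcal D$ be the horizontal distribution on $X^\circ$. Over $f^{-1}(\mathcal U)$, the linearization of the horizontality condition is a first order operator $\nabla$, from sections of $f^*TY$ to $1$-forms with values in $f^*(TY/\mathcal D)$. It satisfies $\nabla(\varphi\sigma)=\varphi\nabla\sigma+d\varphi\otimes[\sigma]$. It kills the vector fields coming from $\g[[\lambda]]$, since they preserve $\mathcal D$.

Choose a long root $\beta$ with $\beta(\alpha^\vee)\geq2$. Replacing $\beta$ by $-s_\alpha\beta$ if necessary, we may assume that $\beta$ is positive. Then $s_\alpha\beta$ is also positive, and
$$0\leq\beta(s_\alpha\xi)\leq\beta(\xi)-2.$$
Thus $\zeta=\lambda^{\beta(\xi)-2}e_\beta$ belongs to $\g[[\lambda]]$. It vanishes at $\lambda^{s_\alpha\xi}$, and it is one of the non-horizontal basis vectors at $\lambda^\xi$.

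Let $z_1,\ldots,z_{d_\alpha}$ be the points of $f^{-1}(D_\alpha)$. Since $D_\alpha^\circ$ is an orbit of $U[[\lambda]]$, some $U[[\lambda]]$-conjugate $\zeta_a$ of $\zeta$ vanishes at $f(z_a)$. The sections $\zeta_a/(z-z_a)$ of $f^*TY$ are regular, and for constants $c_a$ we have
$$\nabla\left(\sum_a\frac{c_a\zeta_a}{z-z_a}\right)=-\sum_a\frac{c_a\,[\zeta_a]}{(z-z_a)^2}\,dz.$$
To evaluate this at a general $z$, we move $f(z)$ to $\lambda^\xi$ by an element of $U[[\lambda]]$. Conjugation by this group changes $\zeta$ only by terms involving roots higher than $\beta$. The coefficient of $[\zeta]\,dz$ is therefore $-\sum c_a(z-z_a)^{-2}$, which is nonzero unless all $c_a$ vanish. Hence $\nabla$ has rank at least $d_\alpha$ on $H^0(f^*TY)$, as required.

\subsection{The long roots.} Consider the unipotent group
$$\mathcal N=\exp\Big(\bigoplus_{1\leq k\leq m}\lambda^{-k}\g_m\Big).$$
The map $\psi\mapsto\lambda^\xi\psi\,o$ identifies $\mathcal N$ with $\mathcal U$ (\cite{BG}, proposition 2.7). Writing $\psi=\exp(\lambda^{-1}u+\lambda^{-2}u_2+\ldots)$, we obtain a $\g_{>0}$-valued rational function $u$ on $Y$, regular on $\mathcal U$.

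For a long marked root $\alpha$, let $\mathcal C_\alpha$ be the closure of $\Ad(B)e_\alpha$. This is an irreducible cone. It spans the nilradical $\n_\alpha$ of the maximal parabolic subalgebra attached to $\alpha$. The orbit $\Ad(B)e_\alpha$ is isotropic in the minimal nilpotent orbit, which has dimension $2\hv-2$. Hence $\dim\mathcal C_\alpha\leq\hv-1$.

\begin{lemma}\label{residue}
Let $f\in\mathcal T$ and let $\alpha$ be a long marked root. At each point of $f^{-1}(D_\alpha)$, the function $u\circ f$ has a simple pole with residue in $\mathcal C_\alpha$.
\end{lemma}

{\bf Proof.} The group $\Gamma=\lambda^\xi(\mathcal N\rtimes B)\lambda^{-\xi}$ lies in $B[[\lambda]]$. It contains the root subgroups of $\lambda^me_\beta$ for $\beta>0$ and $0\leq m\leq\beta(\xi)$. Since $\alpha$ is long, we have $\beta(s_\alpha\xi)\leq\beta(\xi)+1$ for all positive $\beta$. By \eqref{sweep}, $\Gamma$ acts transitively on $D_\alpha^\circ$.

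The curve $R_\alpha$ crosses $D^\circ_\alpha$ transversally at $t=\infty$, so the action map $\Gamma\times R_\alpha\to Y$ is a submersion along $\Gamma\times\{\infty\}$. Near the given point we can therefore write $f(z)=\gamma(z)R_\alpha(t(z))$, where $\gamma$ is holomorphic and $t$ has a simple pole. Along $R_\alpha$ we have $u=te_\alpha$. The element of $\Gamma$ corresponding to $(\nu,b)\in\mathcal N\rtimes B$ sends $u$ to $u(\nu)+\Ad(b)u$. The lemma follows.

\begin{lemma}\label{long}
For every long marked root $\alpha$, we have $\dim\mathcal T'\leq\hv d-d_\alpha/4+C(s+1)$.
\end{lemma}

{\bf Proof.} Along $f$, we regard $\psi$ and $u$ as rational functions of $z$. We have
$$\psi^{-1}\psi'=\lambda^{-1}u'+\lambda^{-2}\left(u_2'-\tfrac12[u,u']\right)+\ldots,$$
and horizontality means that only the first term survives. Consequently $f$ is determined by $u$ and $f(\infty)$, and $[u,u']\,dz$ has no residues. By lemma \ref{residue}, we can write
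$$u=u_0+\sum_a\frac{x_a}{z-z_a},$$
where the sum runs over the points mapped to the divisors of the long marked roots. The poles of $u_0$ come from $E$ and from the short roots, so their total order is at most $Cs$. Each pair $(z_a,x_a)$ depends on at most $\hv$ parameters. By \eqref{degree}, the data $f(\infty)$, $u_0$ and $(z_a,x_a)$ depend on at most $\hv d+C(s+1)$ parameters in total.

Now fix all these data except for the $n=d_\alpha$ pairs belonging to $\alpha$, and write $u=w+\sum_{a=1}^nx_a/(z-z_a)$ with $w$ fixed. The vanishing of the residue of $[u,u']\,dz$ at $z_a$ reads
\begin{equation}\label{locus}
\Big[\,x_a,\;w'(z_a)-\sum_{b\neq a}\frac{x_b}{(z_a-z_b)^2}\Big]=0,\qquad1\leq a\leq n.
\end{equation}
Equations of this shape also occur for matrix Schr\"odinger operators with trivial monodromy (\cite{GV}). It suffices to show that, for $w$ coming from $\mathcal T'$, their solutions have codimension at least $q=\lfloor n/4\rfloor$ in $(\C\times\mathcal C_\alpha)^n$. Here the $z_a$ are distinct and avoid the poles of $w$.

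{\it Case 1: $\n_\alpha$ is abelian.} Then the fundamental coweight $\varpi$ dual to $\alpha$ is minuscule. Suppose that $w'$ takes all its values in $\n_\alpha$. Then so does $u'$, and
$$\psi=\psi(\infty)\exp\left(\lambda^{-1}(u-u(\infty))\right).$$
Since $\exp(\lambda^{-1}\n_\alpha)\,o\subset\lambda^{-\varpi}X_\varpi$, the curve lies in a translate of $X_\varpi$. This is excluded in $\mathcal T'$. As $\n_\alpha$ is its own centralizer, it follows that $[y,w'(z)]=0$ defines a proper closed subset of the pairs $(z,y)\in\C\times\mathcal C_\alpha$. The equations \eqref{locus} say that all $n$ pairs $(z_a,x_a)$ lie in this subset. The codimension is at least $n$.

{\it Case 2: $\n_\alpha$ is not abelian.} Fix the $z_a$ as well, and choose a set $J$ of $q$ indices. Give the coordinates of $x_b$ weight $2$ if $b\in J$, and weight $1$ otherwise. Passing to the ideal of highest weight forms does not change the dimension of an affine variety, and the ideal of $\mathcal C_\alpha^n$ is homogeneous. We may therefore replace \eqref{locus} by the weight $3$ parts of the equations with $a\notin J$:
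$$[x_a,y(z_a)]=0\quad\text{for }a\notin J,\qquad\text{where }y(z)=\sum_{b\in J}\frac{x_b}{(z-z_b)^2}.$$
Let $\mathfrak z\neq\n_\alpha$ be the center of $\n_\alpha$. The locus where $x_b\in\mathfrak z$ for all $b\in J$ has codimension at least $q$ in $\mathcal C_\alpha^n$. Outside this locus, $y$ modulo $\mathfrak z$ is a nonzero rational function with at most $2q$ zeros. Hence $y(z_a)\notin\mathfrak z$ for at least $n-3q\geq q$ indices $a\notin J$. For each of these indices, $x_a$ is confined to a proper closed subset of $\mathcal C_\alpha$. The codimension is again at least $q$, and the lemma is proved.

\subsection{Combining the estimates.} We apply lemma \ref{long} to the long marked root with the largest $d_\alpha$. By \eqref{degree}, there is a constant $C_1>0$ such that
$$\dim\mathcal T'\leq\hv d-\frac{d}{4\ell}+C_1(s+1).$$
If there is no long marked root, then $d\leq Cs$, and the same inequality follows from lemma \ref{short}. We use this inequality when $s\leq d/(8\ell C_1)$, and we use lemma \ref{short} otherwise. In both cases $\dim\mathcal T'\leq(\hv-c)d+C$, with $c>0$ depending only on $K$. This proves proposition \ref{gap}.

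\section{The dimension in large energy.}

We can now prove theorem \ref{large}. Let $\varpi$ be a minuscule coweight, dual to the simple root $\alpha$. We first check that \eqref{one} is an equality when $d\geq\dim X_\varpi$.

A based curve in the translate $g\lambda^{-\varpi}X_\varpi$ has the form $\exp(u(z)/\lambda)\,o$, where $u$ is uniquely determined and takes values in $\Ad(g)\n_\alpha$. If the values of $u$ span this subspace, then the curve determines the subspace, and hence its normalizer. It thus determines both $\varpi$ and the translate. Spanning is an open condition, so we only need one example. Take
$$u=\sum_{a=1}^d\frac{x_a}{z-z_a},$$
with the $z_a$ distinct and the $x_a\in\Ad(B)e_\alpha$ spanning $\n_\alpha$. Near $z_a$, the corresponding curve in $X_\varpi$ has the form $\gamma(z)R_\alpha(1/(z-z_a))$, with $\gamma(z)\in\Gamma$ holomorphic. It meets $D_\alpha$ transversally at exactly $d$ points, so it has degree $d$. We conclude that the $\zz_\varpi$ are pairwise distinct, and that $\dim\zz_\varpi=\hv d+\dim X_\varpi$.

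Nonzero minuscule coweights exist exactly when $K$ has nontrivial center. In that case, for $d$ large, proposition \ref{gap} shows that the complement of the $\zz_\varpi$ has dimension less than $\hv d$. The components of maximal dimension are therefore the $\zz_\varpi$ for which $\dim X_\varpi$ is largest. The table in (i) follows from the list of the $X_\varpi$:
\begin{itemize}
\item for $Spin(2n+1)$, the quadric of dimension $2n-1$;
\item for $Spin(2n)$, the quadric of dimension $2n-2$ and the two spinor varieties of dimension $n(n-1)/2$;
\item for $E_6$, the two Cayley planes of dimension $16$;
\item for $E_7$, the Freudenthal variety of dimension $27$.
\end{itemize}

The groups $G_2$, $F_4$ and $E_8$ have no one-unitons, so the upper bound in (ii) is proposition \ref{gap}. For the lower bound, take $\xi=\theta^\vee$, where $\theta$ is the highest root. This coweight is canonical, with a single marked root $\alpha$, which is long. The maps of degree $d$ to the homogeneous space $X^\circ_\xi$ sending $\infty$ to $\lambda^\xi$ form a smooth variety of dimension $\hv d$. The only non-horizontal basis vector at $\lambda^\xi$ is $e_\theta$, so $TX^\circ_\xi/\mathcal D$ is the line bundle $\mathcal L$. Horizontality is thus the vanishing of a section of $\oo_{\p^1}(d-2)$, which locally amounts to $d-1$ equations. The based covers of $R_\alpha$ of degree $d$ satisfy them. Translating by $\lambda^{-\xi}$, we obtain $\dim\hh_d\geq(\hv-1)d+1$, and theorem \ref{large} is proved.

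\begin{remark}
The restriction to large $d$ in theorem \ref{large}(i) cannot be dropped, even as an upper bound. For $Spin(8)$, the orbit with Jordan type $(3,2,2,1)$ has $\iota=3$ and $\delta=7$. Proposition \ref{bound} then gives a component of $\hh_3$ of dimension $25$, whereas the one-unitons have dimension at most $24$ by \eqref{one}.
\end{remark}

\end{document}
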